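\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\live}{\operatorname{live}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\geo}[1]{\lVert #1\rVert}

\title{Simplicial Models of Prescribed Homotopy Type\\ for Partial Epistemic Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault, Ledent and Rajsbaum proved that chromatic simplicial complexes are equivalent to proper partial epistemic frames. We remove the hypothesis of properness, and show that a finite frame can be represented, with the same true formulas, by a finite complex whose topology is chosen in advance. If the language has distributed knowledge for groups of at most $k$ agents, we characterize the frames that can be represented and prescribe the homology above dimension~$k$. This bound is optimal. For individual knowledge we prescribe the whole homotopy type: a morphism from a finite connected complex extends to a finite representation of the same homotopy type exactly when its image in the fundamental group has finite index. This criterion holds for frames that are locally connected or have finite fundamental group, and for no others.
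\end{abstract}

\section{Introduction}

Knowledge in a distributed system can be described by a Kripke frame, whose points are global states, or by a simplicial complex, whose points are local states. The first description comes with a logic. The second comes with a topology, whose holes explain why tasks such as set agreement cannot be solved~\cite{HKR}.

\subparagraph{From frames to complexes.}
Goubault, Ledent and Rajsbaum related the two descriptions, first for pure complexes~\cite{GLR21} and then for systems in which agents may die~\cite{GLR22}. The main theorem of~\cite{GLR22} is an equivalence of categories, given by functors $\kappa$ and $\sigma$, between chromatic simplicial complexes and \emph{proper} partial epistemic frames. Thus a proper frame $M$ is represented by one complex $\sigma(M)$, in which the same formulas are true.

\subparagraph{What the equivalence leaves open.}
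If $M$ is not proper, then $\sigma(M)$ loses some worlds, and truth values may change. If $M$ is proper, many complexes besides $\sigma(M)$ satisfy the same formulas, and the equivalence does not say what topology they have in common. This question matters to anyone who wants to replace a topological argument by a logical one. Goubault, Kniazev, Ledent and Rajsbaum~\cite{GKLR23} turn more general models into bisimilar simplicial complexes. They observe that the resulting complexes are infinite and have lost their topology, and they raise the question of the topological nature of bisimulation.

\subparagraph{Contributions.}
We first note that the equivalence of categories holds without properness (Proposition~\ref{prop:equiv}), although its isomorphisms then fail to preserve truth. We therefore study \emph{$k$-representations} of a finite frame $M$. These are finite complexes $N$ with a surjection $\kappa(N)\to M$ that is a bisimulation for groups of at most $k$ agents. Given a finite complex $X$ and a morphism $\kappa(X)\to M$, we try to enlarge $X$ into a representation without changing its topology.
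\begin{itemize}
\item A $k$-representation exists if and only if $M$ is \emph{$k$-proper}. When $k$ is the number of agents, this is the hypothesis of~\cite{GLR22}. When $k=1$, it only concerns worlds with at most one alive agent. Every $X$ can be enlarged into a $k$-representation with the same homology above dimension $k$ (Theorem~\ref{thm:stable}).
\item For $k=1$, we determine when the homotopy type of $X$ can be kept (Theorem~\ref{thm:main}). The image of $\pi_1(X)$ must have finite index in $\pi_1(M)$. This is the only obstruction if and only if $M$ is locally connected or $\pi_1(M)$ is finite.
\end{itemize}
Section~\ref{sec:logic} draws the consequences. Groups of at most $k$ agents can force holes in dimensions $1,\dots,k$ and in no higher dimension. A connected frame has a contractible $1$-representation exactly when its fundamental group is finite. With three or more agents, the logic of common knowledge on finite contractible models has no recursive axiomatization.

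\subparagraph{Related work.}
In~\cite{GKLR23,GKL24}, properness is avoided by replacing simplicial complexes with other structures, namely coverings of semi-simplicial sets and hypergraphs. In~\cite{GKLR24}, worlds that are not facets are allowed, and completeness is proved for distributed knowledge. Here the models remain those of~\cite{GLR22}. Bisimulations of simplicial models and their relation to covering spaces are studied in~\cite{DGLR,DGLLR}. Bjorndahl and Sink~\cite{BS} make frames proper by taking skewed copies, and Otto~\cite{Otto} builds finite covers of hypergraphs that are locally acyclic. These constructions do not prescribe the global topology.

Theorem~\ref{thm:main} has a model in geometric topology. The finite index condition for open maps is due to Smale~\cite{Smale}, and Walsh~\cite{Walsh} proved a converse for continuous maps from manifolds of dimension at least three. His maps need not be simplicial, whereas ours must preserve colours and land in a complex that cannot be subdivided. Our proofs borrow Reed--Solomon codes~\cite{RS}, Sidon sets, and the idea of Stallings folding~\cite{Stallings}.

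\section{Background on complexes, frames and collapses}

\subparagraph{Complexes and frames.}
Fix a finite set $A$ of agents. A \emph{complex} is a simplicial complex with a colouring $\chi$ of its vertices by $A$ that is injective on each simplex. Maps of complexes are simplicial and preserve colours. Maximal simplexes are \emph{facets}. We write $\Lk(v)$ and $\St(v)$ for the link and the closed star of a vertex, and $c*\Theta$ for the cone with apex $c$ and base $\Theta$. Given a map $g$, an object lies \emph{over} another if $g$ sends the first into the second.

A \emph{frame} (a partial epistemic frame, in~\cite{GLR22}) is a set $W$ of worlds with a symmetric and transitive relation $\sim_a$ for each $a\in A$. Put $\live(w)=\{a: w\sim_a w\}$ and ${\sim_G}=\bigcap_{a\in G}{\sim_a}$. A \emph{Kripke morphism} is a function on worlds that preserves each $\sim_a$. The frame $\kappa(N)$ of a complex $N$ has the facets as worlds, with $F\sim_a F'$ when $a\in\chi(F\cap F')$. The complex $\sigma(M)$ of a frame $M$ has the vertices $v^w_a=(a,[w]_a)$ for $a\in\live(w)$. It is generated by the simplexes
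\[ X_w=\{v^w_a : a\in\live(w)\}. \]
By~\cite{GLR22}, $\sigma\kappa(N)\cong N$ for every complex $N$.

\subparagraph{Collapses.}
If a simplex is a proper face of exactly one other simplex, removing both is an elementary collapse. We write $N\searrow X$, and call $N$ an \emph{expansion} of $X$, if a sequence of elementary collapses leads from $N$ to $X$. Then $X$ is a deformation retract of $N$. A complex is \emph{collapsible} if it collapses to a vertex. We use two standard facts, see e.g.~\cite{Kozlov}.
\begin{itemize}
\item Adding a cone $c*\Theta$, with a new apex $c$ and a collapsible subcomplex $\Theta$ as base, is an expansion. Hence so is enlarging a simplex with new vertices.
\item A \emph{tree of simplexes}, built by successively gluing simplexes at a single vertex, is collapsible.
\end{itemize}

\section{Representing frames by simplicial complexes}

\subsection{The equivalence without properness}

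The morphisms $M\to M'$ of~\cite{GLR22}, which we call \emph{saturated}, send each world $w$ to a set of worlds $f(w)$, subject to two conditions. First, $u\sim_a w$ implies $u'\sim_a w'$ for all $u'\in f(u)$ and $w'\in f(w)$. Second, $f(w)$ is an equivalence class of $\sim_{\live(w)}$. The composite $f'\circ f$ sends $w$ to the $\sim_{\live(w)}$-class of any $w''\in f'(w')$ with $w'\in f(w)$.

\begin{proposition}\label{prop:equiv}
The functor $\sigma$ is an equivalence from the category of all frames having an alive agent in each world, with saturated morphisms, to the category of complexes.
\end{proposition}
\begin{proof}
As in~\cite{GLR22}, put $\sigma(f)(v^w_a)=v^{w'}_a$ for any $w'\in f(w)$. This is well defined by the first condition, and it respects composition. We have $\sigma(f)(X_w)\subseteq X_{w''}$ iff $w'\sim_{\live(w)}w''$, that is, iff $w''\in f(w)$. So $\sigma(f)$ determines $f$. Any map $g:\sigma(M)\to\sigma(M')$ comes from the saturated morphism $w\mapsto\{w': g(X_w)\subseteq X_{w'}\}$. Thus $\sigma$ is fully faithful. It is essentially surjective because $\sigma\kappa(N)\cong N$.
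\end{proof}

\begin{example}[A hidden coin]\label{ex:coin}
Let $M$ have two worlds, heads and tails, in which all agents are alive and which no agent can distinguish. Then $\sigma(M)$ is one simplex, so the uncertainty about the coin has disappeared. With three agents, a better complex is the cone over a cycle of length four, with its triangles labelled alternately heads and tails. Every vertex then considers both outcomes possible.
\end{example}

\subsection{Representations}

From now on, $M$ is a finite non-empty frame and $k\geq1$. A \emph{$k$-group} is a non-empty set of at most $k$ agents.

\begin{definition}
A \emph{$k$-representation} of $M$ is a finite complex $N$ with a surjective Kripke morphism $q:\kappa(N)\to M$ such that, for every $k$-group $G$,
\begin{equation}\label{eq:back}
q(F)\sim_G w \quad\Longrightarrow\quad \text{there is } F'\sim_G F \text{ with } q(F')=w .
\end{equation}
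Let $X$ be a finite complex and $p:\kappa(X)\to M$ a Kripke morphism. The representation \emph{extends} $p$ if $X$ is a subcomplex of $N$ and each facet $F$ of $X$ lies in a facet $F'$ of $N$ with $q(F')=p(F)$.
\end{definition}

\begin{definition}
The frame $M$ is \emph{$k$-proper} if each world has an alive agent, and $w\sim_{\live(w)}w'$ implies $w=w'$ whenever $|\live(w)|\leq k$.
\end{definition}

For $k=|A|$ this is properness in the sense of~\cite{GLR22}. The frame of Example~\ref{ex:coin} is $k$-proper for all $k<|A|$.

We build representations from complexes $N$ with a map $g:N\to\sigma(M)$, in which some facets are \emph{labelled} by worlds. The label $w$ is allowed on $F$ only if $g(F)=X_w$. When all facets are labelled, the labelling is a Kripke morphism. To \emph{complete} an unlabelled facet $F$ in a world $w$ with $g(F)\subseteq X_w$, enlarge it with new vertices over $X_w\setminus g(F)$ and label the result $w$. This is an expansion.

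A Kripke morphism $p:\kappa(X)\to M$ induces the map $g(x)=v^{p(F)}_{\chi(x)}$, where $F$ is any facet containing $x$. We write $X^+$ for the result of completing each facet $F$ of $X$ in $p(F)$.

\subsection{Prescribing the topology above dimension $k$}

\begin{theorem}\label{thm:stable}
The frame $M$ has a $k$-representation if and only if it is $k$-proper. In that case, every Kripke morphism $p:\kappa(X)\to M$ with $X$ finite extends to a $k$-representation $N$ such that
\[ N\searrow X^+\cup Y \qquad\text{for a subcomplex $Y$ of dimension at most $k$.} \]
In particular, the inclusion induces $H_j(X)\cong H_j(N)$ for all $j>k$.
\end{theorem}
\begin{proof}
In a representation we have $\live(q(F))=\chi(F)\neq\emptyset$. If $|F|\leq k$ and $q(F)\sim_{\chi(F)}w$, then~\eqref{eq:back} gives a facet $F'\supseteq F$ with $q(F')=w$. So $F'=F$ and $w=q(F)$. Hence $M$ is $k$-proper.

Conversely, let $M$ be $k$-proper and let $\mathbb F$ be a large finite field. Identify the agents with distinct elements of $\mathbb F$. The vertices of $N$ are the pairs $(v,i)$, where $v$ is a vertex of $\sigma(M)$ and $i\in\mathbb F$, and $g(v,i)=v$. Identify the vertices $x$ of $X^+$ with distinct pairs $(g(x),i_x)$.

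Any $k+1$ vertices $(v,i)$ of distinct colours determine a unique polynomial $P$ of degree at most $k$ with $P(\chi(v))=i$ for each of them. Call the coefficient of $t^k$ in $P$ their \emph{slope}. If $|\mathbb F|$ exceeds $|W|$ plus the number of simplexes of $X^+$, we can choose distinct elements $s_w\in\mathbb F$, for $w\in W$, none of which is the slope of a $k$-dimensional simplex of $X^+$. For each world $w$ and each polynomial $P=s_wt^k+(\text{lower terms})$, add to $X^+$ the simplex
\[ F_{w,P}=\{(v^w_a,P(a)) : a\in\live(w)\},\qquad\text{labelled } w. \]

Any $k+1$ vertices of $F_{w,P}$ determine $P$ and $w$, and do not form a simplex of $X^+$. Consequently, the labelled simplexes with more than $k$ vertices are facets and carry one label each. The same holds for those with at most $k$ vertices, because for their labels $w$, the inclusion $X_w\subseteq X_{w'}$ forces $w=w'$. So the labelling $q$ is a surjective Kripke morphism.

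Suppose $q(F)\sim_G w$ with $|G|\leq k$. The $k$ lower coefficients of $P$ can be chosen so that $F_{w,P}$ contains the $G$-coloured face of $F$. This proves~\eqref{eq:back}.

Finally, pick a vertex $x$ in each $F_{w,P}$. Remove the pairs $\tau,\ \tau\cup\{x\}$ with $\tau\subseteq F_{w,P}\setminus\{x\}$ and $|\tau|>k$, in order of decreasing size. These simplexes lie in no other facet, so each removal is an elementary collapse. What remains of $F_{w,P}$ has dimension at most $k$. It follows that $H_j(N,X)=0$ for $j>k$, and the last claim follows from the exact sequence of the pair.
\end{proof}

\section{Representations of prescribed homotopy type}

In this section ``representation'' means $1$-representation, and $M$ is connected and $1$-proper. If $M$ has more than one world, each world therefore has at least two alive agents. Theorem~\ref{thm:stable} enlarges $X$ at the cost of extra loops. We now determine when these can be avoided.

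\subsection{The fundamental group of a frame}

\begin{definition}
The cell complex $\geo M$ consists of the vertices of $\sigma(M)$, the simplexes $X_w$ with $|X_w|\geq3$ and their faces, and one separate edge joining the two vertices of $X_w$ for each world $w$ with $|X_w|=2$. We put $\pi_1(M)=\pi_1(\geo M)$.

For a vertex $v$, let $\Gamma_v$ be the graph on the worlds $w$ with $v\in X_w$, in which $w$ and $w'$ are adjacent if $|X_w|,|X_{w'}|\geq3$ and $|X_w\cap X_{w'}|\geq2$. The frame is \emph{locally connected} if every $\Gamma_v$ is connected.
\end{definition}

We have $\geo M=\sigma(M)$ if $M$ is proper, and also if no world has exactly two alive agents. The components of $\Gamma_v$ correspond to those of the link of $v$ in $\geo M$. In a locally connected frame with more than one world, each world has at least three alive agents.

A Kripke morphism $p:\kappa(X)\to M$ induces a map $X\to\geo M$, which sends each facet $F$ into the cell of $p(F)$. This is consistent because distinct facets that share an edge have at least three vertices each. For connected $X$, the \emph{index} of $p$ is the index of the image of $\pi_1(X)$ in $\pi_1(M)$.

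\begin{example}
With two agents, the hidden coin has fundamental group $\mathbb Z$. With three or more agents it is locally connected and its fundamental group is trivial. The frame of a triangulated connected manifold of dimension at least two is locally connected.
\end{example}

\begin{remark}\label{rem:cover}
A finite connected covering $E\to\geo M$ defines a frame $M'$ with $\geo{M'}=E$. Its worlds are the pairs consisting of a world $w$ and a lift of the cell of $w$. Two such pairs are $a$-related if the lifts share an $a$-coloured vertex. The graphs $\Gamma_v$ are unchanged, and composing with the projection turns representations of $M'$ into representations of $M$. A morphism of finite index lifts to a morphism of index $1$ into a suitable $M'$.
\end{remark}

Call a vertex $x$ of a labelled complex \emph{open} if, for each world $w$ with $g(x)\in X_w$, it lies in a facet labelled $w$. As $M$ is connected, a non-empty finite complex whose facets are all labelled and whose vertices are all open is a representation. One can always open a vertex by attaching new simplexes to it. The difficulty is that the new vertices must be opened in turn, and the process has to stop.

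\subsection{Locally connected frames}

\begin{lemma}\label{lem:connect}
Let $C$ be a countable connected complex in which all facets have at least three vertices and all vertex links are connected. Let $X$ be finite and connected, and let $g:X\to C$ be surjective on $\pi_1$. Let $x,y$ be vertices of $X$ over $\Lk(v)$. After adding finitely many cones over paths, with new apexes, and extending $g$ to them, we can join $x$ to $y$ by a path over $\Lk(v)$.
\end{lemma}
\begin{proof}
Starting from $X$, repeat the following step infinitely often: for every vertex $t$ of $C$ and every path over $\Lk(t)$, possibly a single vertex, add a cone over that path with a new apex over $t$. Call the union $U$. Each finite part of $U$ depends on finitely many cones, so it suffices to find the path in $U$. Note that every edge or triangle of $C$ at $g(z)$ lifts to one at $z$, for each vertex $z$ of $U$.

Two vertices of $U$ are \emph{twins} if they have the same image and a common neighbour. Suppose twins $z,z'$ over $u$ have a common neighbour $c$ over $t$, and $tt'$ is an edge of $\Lk(u)$. The path $z\,c\,z'$ lies over $\Lk(t')$, so they also have a common neighbour over $t'$. Since $\Lk(u)$ is connected,
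\begin{equation}\label{eq:twins}
\text{twins over $u$ have a common neighbour over every vertex of $\Lk(u)$.}
\end{equation}

Let $\approx$ be the equivalence relation generated by twins. Suppose $z\approx z'$, and let $c,c'$ be neighbours of $z,z'$ respectively, both over $t$. Along a chain of twins from $z$ to $z'$, choose common neighbours over $t$. Together with $c$ and $c'$ they form a chain of twins, so $c\approx c'$. Hence the quotient of the $1$-skeleton of $U$ by $\approx$ is a connected covering of the $1$-skeleton of $C$. Triangles lift at every vertex, so it extends to a covering of the $2$-skeleton of $C$. The restriction of $g$ to the $1$-skeleton of $X$ lifts to this covering. As $g$ is surjective on $\pi_1$, the covering has one sheet. Thus any two vertices of $U$ with the same image are $\approx$-equivalent.

Lift a path of $\Lk(v)$ from $g(x)$ to $g(y)$, starting at $x$. It ends at some $y'\approx y$. Choose a neighbour $t$ of $g(y)$ in $\Lk(v)$. By~\eqref{eq:twins}, a walk over the edge $\{g(y),t\}$ joins $y'$ to $y$.
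\end{proof}

\begin{proposition}\label{prop:local}
Let $M$ be locally connected, with at least three alive agents in each world. Let $X$ be finite and connected, and let $p:\kappa(X)\to M$ have index $1$. Then $p$ extends to a representation $N$ with $N\searrow X$. Moreover, for each edge $uu'$ of $\sigma(M)$, the vertices of $N$ over $u$ and $u'$ span a connected graph.
\end{proposition}
\begin{proof}
We start from $X^+$ and use only expansions. The idea is to prepare subcomplexes over which every later vertex can be created already open. Labelled facets have at least three vertices and are never used in the base of a cone, so they remain facets. For a simplex $H$, write $H^v$ for $H$ minus its vertex over $v$.

\emph{Step 1: templates.} For each world $w$, attach a path of new vertices that ends over $X_w$, and at its end a simplex $H_w$ labelled $w$ whose other vertices are new. The $H_w$ are pairwise disjoint.

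Now treat each vertex $v$ of $\sigma(M)$ in turn. By Lemma~\ref{lem:connect}, after an expansion, the simplexes $H_w^v$ with $v\in X_w$ are all joined by paths over $\Lk(v)$. Choose edges over $\Lk(v)$ that form a tree joining these simplexes when each of them is contracted to a point. For each chosen edge $e$, pick a world $w$ with $g(e)\cup\{v\}\subseteq X_w$, and enlarge $e$ with new vertices to a simplex $H_e$ labelled $w$. Let $T_v$ be the union of these $H_w^v$ and $H_e^v$. It is a tree of simplexes over $\Lk(v)$, each with at least two vertices.

Finally, complete all unlabelled facets. Call the resulting connected complex $N_0$, and let $S$ be the set of vertices that lie in some $T_v$.

\emph{Step 2: anchored vertices.} Every vertex $c$ added from now on will be \emph{anchored}. This means that, for $v=g(c)$, it is the apex of a cone whose base has all facets $H^v$ of $T_v$ among its facets, and that $c*H^v$ receives the label of $H$. Anchored vertices are open, and they are not in $S$.

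\smallskip
\noindent\emph{Claim.} Let $v\in X_w$. Let $\Theta_0$ be a path or an unlabelled simplex over $X_w\setminus\{v\}$, with at least two vertices. Suppose it contains an anchored vertex $y$ and at most one vertex of $S$. Then an expansion adds an anchored vertex $c$ over $v$ such that the new unlabelled facets are exactly the facets of $c*\Theta_0$.
\smallskip

If $\Theta_0$ meets $T_v$, it does so in one vertex, and we put $\Theta=T_v\cup\Theta_0$. Otherwise, let
\[ \rho=\{y\}\cup\bigl(H_w^v\cap H_w^{g(y)}\bigr),\qquad \Theta=T_v\cup\rho\cup\Theta_0 . \]
The simplex $\rho$ exists, being a proper face of $y*H_w^{g(y)}$, and $g(\rho)=X_w\setminus\{v\}$. It meets $T_v$ in $\rho\setminus\{y\}$, which is a non-empty proper face of $H_w^v$ because $|X_w|\geq3$. Also, $\Theta_0$ meets $T_v\cup\rho$ only in $y$. In both cases $\Theta$ is collapsible, lies over $\Lk(v)$ and contains no labelled facet. Its facets are those of $T_v$, those of $\Theta_0$, and $\rho$ if present. Add $c*\Theta$, label the cones over the facets of $T_v$ as prescribed, and label $c*\rho$ by $w$. This proves the claim.

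Let $\tau$ be an edge or an unlabelled facet, containing an anchored vertex and at most one vertex of $S$, and let $g(\tau)\subseteq X_w$. Apply the claim to each missing vertex of $X_w$ in turn, replacing $\tau$ by $c*\tau$ each time, and label the final simplex $w$. We call this \emph{filling $\tau$ in $w$}. It adds only anchored vertices and leaves no new unlabelled facet.

\emph{Step 3: opening the vertices of $N_0$.} Suppose a vertex $x$ of $N_0$ has an anchored neighbour $y$. Fill $\{x,y\}$ in each world $w$ with $g(x),g(y)\in X_w$. This gives $x$ anchored neighbours over all the other vertices of these $X_w$, and we repeat with them. As $\Lk(g(x))$ is connected, after finitely many fillings $x$ is open and has an anchored neighbour over each vertex of $\Lk(g(x))$. We then say that $x$ is \emph{treated}.

Add one anchored vertex with base $T_v$ for each $v$. Now all vertices of $S$ can be treated. Next, let $x$ be an untreated vertex of $N_0$, adjacent in $N_0$ to a treated vertex $x'$. Then $x\notin S$. Choose a world $w$ with $g(x),g(x')\in X_w$, a third vertex $v\in X_w$, and an anchored neighbour $y$ of $x'$ over $g(x)$. The claim applies to the path $y\,x'\,x$. It creates two unlabelled triangles, which we fill in $w$, and it gives $x$ an anchored neighbour. So $x$ can be treated.

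Since $N_0$ is finite and connected, this ends with all its vertices treated. All facets are then labelled and all vertices are open, so we have the required representation $N$.

For the last statement, choose $w$ with $u,u'\in X_w$, and let $h,h'$ be the vertices of $H_w$ over $u,u'$. They are adjacent. Each anchored vertex over $u$ is adjacent to $h'$, and each one over $u'$ is adjacent to $h$. Each vertex of $N_0$ over one of $u,u'$ has an anchored neighbour over the other.
\end{proof}

\subsection{Frames with finite fundamental group}

A frame that is not locally connected splits into parts at its cut vertices. If we represent the parts separately, each lift of a cut vertex calls for a new copy of the adjacent parts. To make this stop, we need representations in which a chosen vertex has only one lift. We begin with a relative form of Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:relative}
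Let $Q$ be a finite, connected, locally connected frame with at least three alive agents in each world. Let $L$ be a subcomplex of $\sigma(Q)$ that contains an edge, and suppose that the quotient space $\sigma(Q)/L$ is simply connected. Then $Q$ has a representation $Y$ with a connected subgraph $\Lambda$ over $L$, containing all vertices over $L$, such that $Y/\Lambda$ is contractible.
\end{lemma}
\begin{proof}
Since $H_1(\sigma(Q),L)=0$, the complex $L$ is connected. Let $X_0$ and $\Lambda_0$ be the $1$-skeleta of $\sigma(Q)$ and $L$. By van Kampen's theorem, $\pi_1(\Lambda_0)$ normally generates $\pi_1(\sigma(Q))$. So the kernel of $\pi_1(X_0)\to\pi_1(\sigma(Q))$ maps onto the free group $\pi_1(X_0/\Lambda_0)$. Choose closed walks $\gamma_1,\dots,\gamma_r$ in this kernel that map to a basis.

We attach a $2$-cell along each $\gamma_i$, up to homotopy, as follows. Lift $\gamma_i$ to a closed walk in the universal cover of $\sigma(Q)$, and regard the lift as a map from a path graph $\Pi$. The ends $x,x'$ of $\Pi$ have the same image. By Lemma~\ref{lem:connect} and one more cone, $\Pi$ has an expansion in which $x$ and $x'$ have a common neighbour $c$. Identify the edges $cx$ and $cx'$. This folds a path onto an edge, so it gives a contractible cell complex $D_i$, which contains the circle $\Pi/(x=x')$. Glue $D_i$ to $X_0$ along this circle by $\gamma_i$. As $D_i$ is contractible, the result is homotopy equivalent, relative to $X_0$, to attaching a $2$-cell along $\gamma_i$.

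Let $X_1$ be the space obtained from all these gluings. It maps to $\sigma(Q)$, surjectively on $\pi_1$. The quotient $X_1/\Lambda_0$ is homotopy equivalent to a graph with $2$-cells attached along a basis of its fundamental group, so it is contractible.

The cells of $X_1$ are coloured simplexes, but several may have the same vertices. We therefore take the standard chromatic subdivision~\cite{HKR} of each cell. Its vertices are the pairs $(a,\tau)$, where $\tau$ is a cell and $a\in\chi(\tau)$. The vertices of a simplex of the subdivision determine the smallest cell containing it, so we obtain a simplicial complex $X$. Sending $(a,\tau)$ to the image of the $a$-vertex of $\tau$ gives a map $X\to\sigma(Q)$ homotopic to the previous one. The subdivision $\Lambda_1$ of $\Lambda_0$ lies over $\Lambda_0$.

Assign to each facet $F$ of $X$ a world $w$ such that $F$ lies over $X_w$. Proposition~\ref{prop:local} gives a representation $Y\searrow X$. By its last statement, the preimage of the connected graph $\Lambda_0$ in $Y$ is a connected graph. Add trees to $\Lambda_1$ to obtain a spanning subgraph $\Lambda$ of this preimage. Then $Y/\Lambda\simeq X/\Lambda_1$ is contractible.
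\end{proof}

\begin{proposition}\label{prop:single}
If $\pi_1(M)$ is trivial, then for each vertex $v$ of $\geo M$ there is a contractible representation of $M$ with exactly one vertex over $v$.
\end{proposition}
\begin{proof}
We use induction on the number of worlds. For one world, take a simplex.

Suppose some $\Gamma_u$ is disconnected. As $\geo M$ is simply connected, deleting $u$ disconnects it. So the worlds split into two frames $M_1,M_2$ such that $\geo M$ is the wedge of $\geo{M_1}$ and $\geo{M_2}$ at $u$, and $v\in\geo{M_1}$. Both parts are simply connected. Take representations $P_1$ for $(M_1,v)$ and $P_2$ for $(M_2,u)$. At each vertex of $P_1$ over $u$, glue a copy of $P_2$ by its unique vertex over $u$. The result is as required.

In the remaining case, $M$ is locally connected and all worlds have at least three alive agents. Put $C=\sigma(M)$ and $L=\Lk(v)$. Call a world $w$ \emph{inner} if $v\in X_w$, and \emph{outer} otherwise.

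\emph{Step 1: the outer worlds.} Form a frame on the outer worlds, in which $w$ and $w'$ are $a$-related if $w\sim_a w'$ and they are joined by a path of outer worlds in $\Gamma_{v^w_a}$. Two outer worlds that share at least two vertices of $C$ remain related for the corresponding agents. Hence each component $Q$ of this frame is locally connected. Let $L_Q$ be the preimage of $L$ under the natural map $\sigma(Q)\to C$.

Each simplex of $C$ outside $\St(v)$ has exactly one preimage in the disjoint union of the $\sigma(Q)$. For simplexes with at least two vertices this is the observation just made. For a vertex $u\notin\St(v)$ it holds because $\Gamma_u$ is connected and consists of outer worlds. Since $C$ is connected, each $L_Q$ is non-empty, and
\[ C\simeq C/\St(v)\cong\bigvee_Q\sigma(Q)/L_Q . \]
So each $\sigma(Q)/L_Q$ is simply connected.

Moreover, $L_Q$ contains an edge. Indeed, a vertex of $L_Q$ over $u$ is a component of the outer part of $\Gamma_u$. As $\Gamma_u$ is connected and has an inner world, some world of this component is adjacent to an inner world. These two worlds share an edge, which lies in $L$.

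Lemma~\ref{lem:relative} now gives a pair $(Y_Q,\Lambda_Q)$ for each $(Q,L_Q)$.

\emph{Step 2: the inner worlds.} Take the disjoint union of the $Y_Q$. For each edge $e$ of each $\Lambda_Q$, choose an inner world $w$ such that $e$ lies over $X_w$. Enlarge $e$ with new vertices, if any are needed, to a simplex mapped onto $X_w\setminus\{v\}$. Also add, for each inner world $w$, a disjoint simplex mapped onto $X_w\setminus\{v\}$. Call all these simplexes \emph{ridges}, each being associated with its world $w$. Let $Y$ be the resulting complex and $\Lambda$ the union of the ridges. Then:
\begin{itemize}
\item $Y/\Lambda=\bigvee_Q Y_Q/\Lambda_Q$ is contractible;
\item the vertices of $\Lambda$ are exactly the vertices of $Y$ over $L$, and all other vertices of $Y$ are open;
\item every world occurs as the label of a facet or as the world of a ridge.
\end{itemize}

\emph{Step 3: gluing copies.} Choose an integer $m$ and distinct residues $s_x\in\mathbb Z/m$, one for each vertex $x$ of $\Lambda$, such that the differences $s_x-s_y$ with $x\neq y$ are all distinct. Distinct powers of two will do if $m$ is large. Take copies of $Y$ indexed by $i\in\mathbb Z/m$. In the $i$th copy, rename each vertex $x$ of $\Lambda$ as $(g(x),i+s_x)$, and identify vertices with the same name. No two vertices of one copy are identified. Two different copies share at most one vertex, since $i'-i=s_x-s_y$ determines $x$ and $y$.

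Add one vertex $b$ over $v$, as the apex of a cone on the union of the copies of $\Lambda$, and call the result $N$. Its facets are the copies of the facets of the $Y_Q$, which keep their labels, and the cones over the ridges, which we label by the worlds of the ridges.

Every vertex $(u,j)$ is a copy of every vertex of $Y$ over $u$. By the third item above it is open, and so is $b$. Hence $N$ is a representation. Contracting the cone $\St(b)$ to a point turns $N$ into a wedge of $m$ copies of $Y/\Lambda$. So $N$ is contractible.
\end{proof}

\subsection{The extension theorem}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $M$ be a finite, connected, $1$-proper frame. Let $p:\kappa(X)\to M$ range over the Kripke morphisms with $X$ finite and connected. Call $p$ \emph{realizable} if it extends to a representation of $M$ that deformation retracts onto $X$.
\begin{enumerate}
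\item[(i)] Every realizable $p$ has finite index.
\item[(ii)] If $M$ is locally connected or $\pi_1(M)$ is finite, then every $p$ of finite index is realizable. In the locally connected case, the representation can be chosen to collapse onto $X$.
\item[(iii)] For every other $M$, some $p$ of index $1$ is not realizable.
\end{enumerate}
\end{theorem}
\begin{proof}
In a representation $N$ all vertices are open. So every edge path of $\geo M$ lifts to $N$, starting from any vertex over its origin.

\textbf{(i)} Let $N$ realize $p$, and let $E\to\geo M$ be the connected covering associated with the image of $\pi_1(X)=\pi_1(N)$. The map $N\to\geo M$ lifts to $E$. By path lifting, the lift is surjective on vertices. So $E$ is finite.

\textbf{(ii)} If $M$ has one world, take $X^+$. If $M$ is locally connected and has several worlds, apply Remark~\ref{rem:cover} and Proposition~\ref{prop:local}.

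If $\pi_1(M)$ is finite, apply Proposition~\ref{prop:single} to the universal cover. By Remark~\ref{rem:cover}, this gives a contractible representation $P$ of $M$. At each vertex $x$ of $X^+$, glue a copy of $P$ by a vertex over $g(x)$. All vertices are then open, and the result deformation retracts onto $X$.

\textbf{(iii)} Let $\Gamma_v$ be disconnected and $\pi_1(M)$ infinite. By K\"onig's lemma, the universal cover of $\geo M$ contains an infinite simple edge path $R$ starting over $v$. Its first edge lies over the cell of some world $w_1$. Choose $w_0$ in another component of $\Gamma_v$, and a vertex $u\in X_{w_0}\setminus\{v\}$.

Let $X$ be a wedge of cycles, based over $u$ and lying over loops that generate $\pi_1(M)$, together with one extra edge $e$ from the base point to a new vertex $x$ over $v$. Send each edge of the cycles to a world whose cell contains its image, and put $p(e)=w_0$. Then $p$ has index $1$.

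Suppose $N$ realizes $p$. In the universal cover $\widetilde N$, the preimage $\widetilde X$ of $X$ is connected. As $N$ is finite, the vertices of $\widetilde N$ are at bounded distance from $\widetilde X$. Lift $R$ to an infinite simple path $\widetilde R$ in $\widetilde N$, starting at a lift $\tilde x$ of $x$, with its first edge in a facet labelled $w_1$.

Two distinct facets of $N$ that share $x$ and another vertex have at least three vertices each, so their labels are equal or adjacent in $\Gamma_v$. Hence the lift of $e$ and the first edge of $\widetilde R$ end in different components of the link of $\tilde x$. As $\widetilde N$ is simply connected, they end in different components of $\widetilde N\setminus\{\tilde x\}$. Now $\tilde x$ is a leaf of $\widetilde X$, so $\widetilde X\setminus\{\tilde x\}$ is connected. Thus every path from $\widetilde R$ to $\widetilde X$ passes through $\tilde x$. But $\widetilde N$ is locally finite, so $\widetilde R$ goes arbitrarily far from $\tilde x$, and hence from $\widetilde X$. This is a contradiction.
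\end{proof}

\section{Consequences for epistemic logics}\label{sec:logic}

A \emph{simplicial model} is a complex with a set of atomic propositions on each facet. We assume infinitely many atoms. The formula $D_G\varphi$ holds at a world if $\varphi$ holds at all $\sim_G$-related worlds, and $K_a=D_{\{a\}}$. Agent $a$ is dead exactly where $K_a\bot$ holds. Let $\mathcal L_k$ be the modal $\mu$-calculus with the modalities $D_G$ for $k$-groups $G$. It expresses common knowledge, which we take to mean truth throughout the connected component. A fragment of $\mathcal L_{|A|}$ is used in~\cite{Nishimura} to study set agreement.

A $k$-representation $q$ is a bounded morphism for the relations $\sim_G$ of all $k$-groups. So, when a valuation on $M$ is pulled back along $q$, each facet $F$ satisfies the same $\mathcal L_k$-formulas as $q(F)$.

\subsection{The holes that a formula can force}

Say that $\varphi$ \emph{forces a hole in dimension $j$} if it is satisfiable in a finite simplicial model, and every finite simplicial model $N$ in which it is satisfied has $H_j(N)\neq0$.

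\begin{corollary}\label{cor:holes}
Let $1\leq k<|A|$ and $j\geq1$. Some formula of $\mathcal L_k$ forces a hole in dimension $j$ if and only if $j\leq k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:stable}, with $X$ empty, to the frame of a finite model of $\varphi$. This gives a finite model of $\varphi$ with no homology above dimension $k$.

For $j\leq k$, fix a set $B$ of $j+1$ agents and atoms $r_0,\dots,r_j$. Let $\varphi$ say that the following is common knowledge: the alive agents are those of $B$, exactly one $r_i$ holds, and $\neg D_G\neg r_i$ holds for all $i$ and all $G\subset B$ of size $j$. To satisfy $\varphi$, take as facets all assignments $B\to\mathbb Z/(j+1)$, with $r_i$ true when the values sum to $i$.

In any finite model, a component satisfying $\varphi$ is pure of dimension $j$, and each of its $(j-1)$-simplexes lies in at least $j+1$ facets. So it has at least as many $j$-simplexes as $(j-1)$-simplexes. The rational boundary map from $j$-chains to $(j-1)$-chains is not surjective, since a single simplex is not a boundary. Hence it has a non-zero kernel, and $H_j\neq0$.
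\end{proof}

In particular, the range $j>k$ in Theorem~\ref{thm:stable} cannot be enlarged.

\subsection{The homotopy types of a model}

\begin{corollary}\label{cor:types}
Let $M$ be finite, connected and $1$-proper, and let $d+1$ be the largest number of agents alive in one of its worlds. The following are equivalent:
\begin{enumerate}
\item[(a)] $\pi_1(M)$ is finite;
\item[(b)] $M$ has a contractible $1$-representation;
\item[(c)] every finite connected simplicial complex of dimension at most $d$ is homotopy equivalent to a $1$-representation of $M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:main}(i). Assume (a). Colour the barycentric subdivision of the given complex by dimension, using the agents of a world $w$ with $d+1$ alive agents. Send all its facets to $w$, and apply Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{example}
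The binary input complex of $n\geq3$ agents is a sphere of dimension $n-1$, and so are its subdivisions by immediate snapshot protocols~\cite{HKR}. By Theorem~\ref{thm:main}(ii), each of them, with any valuation, is bisimilar for individual knowledge to a finite collapsible model. By Corollary~\ref{cor:types}, it is also bisimilar to a finite model with the homotopy type of any finite connected complex of dimension at most $n-1$.
\end{example}

\subsection{Axioms for contractible models}

For the language with the operators $K_a$ and no fixpoints, \cite{GLR22} proposes the system $\mathbf{KB4}_n+\mathbf{NE}+\mathbf{SA}$. Axiom $\mathbf{NE}$ says that some agent is alive. Axiom $\mathbf{SA}$ says that $\varphi\Rightarrow K_a\varphi$ holds where $a$ is the only alive agent. Completeness is conjectured there, with a sketch by unravelling. Truncating the unravelling gives collapsible models. This cannot be extended to common knowledge, which detects whether the fundamental group is finite.

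\begin{proposition}
\begin{enumerate}
\item[(i)] The system $\mathbf{KB4}_n+\mathbf{NE}+\mathbf{SA}$ is complete for finite collapsible simplicial models.
\item[(ii)] Let $|A|\geq3$, and consider a class of finite simply connected simplicial models that contains all the collapsible ones. Its valid formulas, in the language with knowledge and common knowledge, are not recursively enumerable.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{(i)} A consistent formula $\varphi$, of modal depth $h$, holds at a world of the canonical model. This model is symmetric and transitive, and it is $1$-proper by $\mathbf{NE}$ and $\mathbf{SA}$. In round $0$, take a simplex labelled by that world. If it is a single vertex, we are done. Otherwise perform $h$ further rounds. In each round, consider every vertex created in the previous one, say of colour $a$ in a simplex labelled $w$. Attach to it one new simplex for each truth assignment to the subformulas of $\varphi$ that occurs in $[w]_a$, labelled by a world of $[w]_a$ with that assignment. These simplexes have at least two vertices, so they are the facets of a finite tree of simplexes. By induction on subformulas, a facet created in round $i$ agrees with its label on the subformulas of depth at most $h-i$.

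\textbf{(ii)} From a finite group presentation, compute a finite connected simplicial complex $K$ of positive dimension with that fundamental group. Let $C$ be the barycentric subdivision of the $2$-skeleton of a triangulation of $K\times[0,1]$, coloured by three agents. It is pure of dimension $2$, has connected links and has the same fundamental group. Take an atom $r_w$ for each world of $\kappa(C)$. Let $\varphi_C$ say that it is common knowledge that exactly one $r_w$ holds and that, for all $w$ and $a$,
\[ r_w\Rightarrow K_a\Bigl(\bigvee_{w'\sim_a w}r_{w'}\Bigr)\wedge\bigwedge_{w'\sim_a w}\neg K_a\neg r_{w'} . \]
The finite connected models of $\varphi_C$ are exactly the $1$-representations of $\kappa(C)$. By Theorem~\ref{thm:main}, one of them is collapsible if the group is finite, and none is simply connected if the group is infinite. So $\neg\varphi_C$ is valid on the class iff the group is infinite. Finiteness of a finitely presented group is recursively enumerable, and undecidable by the Adian--Rabin theorem~\cite{Rabin}. Hence infiniteness is not recursively enumerable.
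\end{proof}

\section{Conclusion}

The equivalence of~\cite{GLR22} gives one complex for each proper frame. We have shown that properness is needed only in worlds whose alive agents form a group available in the language, and that the representing complex can be chosen with great freedom. For individual and common knowledge on locally connected frames, the only restriction on enlarging a complex within its homotopy type is an index in the fundamental group.

For $k\geq2$ we prescribe the homology above dimension $k$, but we do not classify homotopy types. The index criterion fails there. Indeed, the model in the proof of Corollary~\ref{cor:holes} for $j=2$ is locally connected and simply connected, yet it has no contractible $2$-representation. It remains open whether the criterion holds when all worlds have at least $k+2$ alive agents and the links are sufficiently connected. It would also be interesting to prescribe the representation up to homeomorphism, for instance as a subdivision of a given input complex.

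\end{document}
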